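\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\renewcommand{\d}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ms}{\medskip}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fill}{Fill}

\begin{document}

\title{A sharp monotonicity formula for sliding minimal sets with a rough boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
David's monotonicity formula for sliding almost minimal sets of dimension $d$ corrects the density by a term built from the cone over the boundary $L$, and asks $L$ to be piecewise Lipschitz. We show that the cone can be replaced by a least filling of the boundary, and that no smaller set function works. For $d\neq 2$ the new formula holds for every closed $L$ with $\H^d(L)=0$. For $d=2$ it holds if in addition the cone has finite area, or $L$ has upper Minkowski dimension less than $2$. Some such condition is needed: we construct a Cantor set in $\R^3$, of Hausdorff dimension $1$ and upper Minkowski dimension $2$, that bounds a sliding minimal set of positive area.

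\ms\noindent{\bf R\'esum\'e en Fran\c cais.}
Dans la formule de monotonie de David, on remplace le c\^one sur le bord $L$ par un remplissage de mesure minimale, ce qui est optimal. Si $d\neq2$, la formule vaut pour tout ferm\'e $L$ de mesure $\H^d$ nulle. Si $d=2$, on ajoute une hypoth\`ese faible, et un ensemble de Cantor montre qu'on ne peut pas l'omettre.

\ms\noindent{\bf Key words/Mots cl\'es.}
Sliding minimal sets, monotonicity formula, filling area, fractal boundary, Plateau problem.

\tableofcontents

\section{Introduction}\label{S1}

This paper is about the monotonicity formula of G. David \cite{Mono} for sliding minimal sets, in balls whose center need not lie on the boundary. We look for the best correcting term in this formula, and ask how rough the boundary may be.

We first recall the setting. Let $1\leq d<n$, let $U\subset\R^n$ be open, and let $L$ and $E$ be closed in $U$, with $E$ of locally finite $\H^d$-measure. An \underbar{acceptable deformation} of $E$ in a closed ball $B\subset U$ is a homotopy $\varphi_t:E\to\R^n$, $0\leq t\leq1$, such that $\varphi_0=\id$, $\varphi_1$ is Lipschitz, and for all $t$
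\[
\varphi_t=\id \text{ on } E\sm B,\qquad \varphi_t(E\cap B)\subset B,\qquad \varphi_t(E\cap L)\subset L.
\]
Let $h:(0,+\infty)\to[0,+\infty]$ be nondecreasing and tend to $0$ at $0$. The set $E$ is \underbar{sliding almost minimal}, and we write $E\in SAM(U,L,h)$, when
\begin{equation}\label{1.1}
\H^d(E\cap B)\leq \H^d(\varphi_1(E\cap B))+h(r)r^d
\end{equation}
for all such deformations, where $r$ is the radius of $B$. When $h=0$ we write $E\in SM(U,L)$. This is Definition 1.4 of \cite{Mono}, of which we only keep the deformations in balls.

Set $B_r=B(0,r)$, $L_r=L\cap\overline B_r$, and $A^\sharp=\{0\}\cup\{tx\,;\,x\in A,\ 0\leq t\leq1\}$ for $A\subset\R^n$. Also set
\[
\theta(r)=r^{-d}\H^d(E\cap B_r)\quad\text{and}\quad m(r)=\H^d(L_r^\sharp).
\]
The main result of \cite{Mono}, Theorem 7.1, says that
\begin{equation}\label{1.2}
\theta(r)+d\int_0^r \frac{m(t)}{t^{d+1}}\,dt
\end{equation}
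is nondecreasing when $h=0$, and almost so when $h$ satisfies a Dini condition. When $L$ is a $(d-1)$-plane, the second term is $r^{-d}$ times the measure of the shade of $L$ in $B_r$, and one gets Theorems 1.2 and 1.5 of that paper.

David assumes that $L$ is a bilipschitz image of a finite union of cubes of dimensions less than $d$, that the full cone over $L_r$ has locally finite measure, and that for almost every $r$ the radial projection of $L_r$ is a Lipschitz neighborhood retract in $\d B_r$. He also points out two weaknesses of \eqref{1.2}. It may never be exact outside of the flat examples, and the cone is sometimes wasteful: for two close parallel lines, one half plane and a thin strip would do better than two half planes. We shall replace the cone by the most economical set in which the boundary can be contracted.

\begin{defi}\label{t1.1}
A set $K\subset W$ is contractible in $W$ when the inclusion $K\to W$ is homotopic to a constant. A compact set $Z$ \underbar{fills} the compact set $K\subset Z$ when $K$ is contractible in every open neighborhood of $Z$. We set $\Fill(\emptyset)=0$,
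\[
\Fill(K)=\inf\big\{\H^d(Z)\,;\, Z\text{ fills }K\big\},
\]
and then
\begin{equation}\label{1.3}
K(r)=L_r\cup (L\cap\d B_r)^\sharp\quad\text{and}\quad \Phi(r)=\Fill(K(r)).
\end{equation}
\end{defi}

Thus $K(r)$ is $L_r$, closed up by radii. The star-shaped set $L_r^\sharp$ fills $K(r)$, so $\Phi\leq m$. Integrals of $\Phi$ are understood as lower integrals, so we need not discuss its measurability. The set $E$ below is rectifiable, and $\alpha(x)\in[0,\pi/2]$ denotes the angle between $x$ and the tangent plane to $E$ at $x$. Here is the main result.

\begin{thm}\label{t1.2}
Let $L$ be closed in $U$, with $\H^d(L)=0$, let $E\in SAM(U,L,h)$, and let $0<a<b$ be such that $\overline B_b\subset U$. If $d=2$, also assume that
\begin{equation}\label{1.4}
m(b)<+\infty,\ \text{ or the upper Minkowski dimension of $L_b$ is less than $2$.}
\end{equation}
Then
\begin{equation}\label{1.5}
\theta(a)+\int_{E\cap B_b\sm B_a}\frac{1-\cos\alpha(x)}{|x|^d}\,d\H^d(x)
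\leq \theta(b)+d\int_a^b\Big(\frac{\Phi(t)}{t^{d+1}}+\frac{h(t)}t\Big)dt.
\end{equation}
\end{thm}

Set $\mathcal F(r)=\theta(r)+d\int_0^r\Phi(t)t^{-d-1}dt$ and $A(r)=\int_0^r h(t)\,dt/t$. When these are finite, \eqref{1.5} implies that $\mathcal F+dA$ is nondecreasing. If moreover $\theta\geq c>0$, as is the case under the assumptions of \cite{Mono}, it follows that $\mathcal F e^{dA/c}$ is nondecreasing; this is the form used there. Our deformations fix $L$ pointwise, so the theorem also applies when $L$ is the union of several boundary pieces.

The gain from $m$ to $\Phi$ can be large. It is by a factor close to $N$ for $N$ close parallel lines. For a snowflake curve, $m$ is in general infinite while $\Phi$ is locally integrable. For a totally disconnected $L$ and $d\geq2$, $\Phi$ vanishes almost everywhere. See Remarks \ref{t6.2}--\ref{t6.4}. We also get David's own formula with no regularity assumption, in all dimensions.

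\begin{cor}\label{t1.3}
With $m$ in place of $\Phi$, \eqref{1.5} holds for every $d$ and every closed set $L$ such that $\H^d(L)=0$.
\end{cor}

Indeed, if $m(t)=+\infty$ for some $t<b$ there is nothing to prove. Otherwise we apply the theorem with $b'<b$ and let $b'$ tend to $b$.

The next result shows that the new term is the right one.

\begin{thm}\label{t1.4}
Let $K\neq\emptyset$ be compact, with $\H^d(K)=0$ and $\Fill(K)<+\infty$. There is a compact set $Z\in SM(\R^n,K)$, which contains $K$ and lies in its convex hull, such that $\H^d(Z)=\Fill(K)$.
\end{thm}

Suppose that $0\in K\subset B_a$, and take $L=K$, $E=Z$, $h=0$. For $r\geq a$ we have $K(r)=K$ and $\theta(r)=r^{-d}\Fill(K)$, so \eqref{1.5} is an equality. Hence, if a set function $\Psi$ is such that \eqref{1.5} holds with $\Psi(K(t))$ in place of $\Phi(t)$, then $\Psi(K)\geq\Fill(K)$. David's term is of this form, with $\Psi(K)=\H^d(K^\sharp)$.

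Similarly, for $d\geq2$ and any $L$ that misses $\overline B_b\sm B_a$, with $\Phi(a)<+\infty$, there is a minimal set for which \eqref{1.5} is an equality. We do not claim that, for a fixed $L$, the value $\Phi(r)$ is optimal when $\d B_r$ meets $L$. For those radii, what is sharp is the intermediate inequality \eqref{5.3}. See Remark \ref{t6.1}.

One would now like to remove \eqref{1.4}. This is not possible.

\begin{thm}\label{t1.5}
Let $d=2$. There is a Cantor set $K\subset\R^3$, of Hausdorff dimension $1$ and upper Minkowski dimension $2$, and a compact set $E\in SM(\R^3,K)$, such that $\Fill(K\cup\{0\})=0$ and $\H^2(E)>0$. In particular \eqref{1.5} fails for $L=K$ and $a$ large.
\end{thm}

So the bound $2$ in \eqref{1.4} is sharp. The first condition in \eqref{1.4} holds when $\H^1(L_b)<+\infty$, and we see that Hausdorff dimension $1$ would not be enough. The example relies on the non-commutativity of fundamental groups, and on the requirement that $\varphi_1$ be Lipschitz.

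\ms
Let us mention related work. For smooth minimal submanifolds, monotonicity after adding the exterior cone over the boundary is due to Gromov \cite{Gr} and Ekholm, White and Wienholtz \cite{EWW}. For balls centered on a smooth boundary, one has Allard's formula \cite{Al}. The later boundary theory of soap films in \cite{Curve} and \cite{DG} uses formulas of these types, along smooth curves. We know of no earlier version with least fillings or arbitrary closed boundaries. The term with $1-\cos\alpha$ is implicit in Sections 6 and 8 of \cite{Mono}, and David's remark on parallel lines was our starting point. A difference between $d=2$ and $d\geq3$ in Plateau problems for mappings was found by White \cite{Wh}.

In Section \ref{S2} we construct projections on a random grid. They replace the retractions of \cite{Mono} in the construction of the main competitor, in Sections \ref{S3} and \ref{S4}. Theorems \ref{t1.2}, \ref{t1.4} and \ref{t1.5} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}.

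\section{Projections on a random grid}\label{S2}

From now on $C$ denotes constants that depend only on $n$. We set $N_s(A)=\{x\,;\,\dist(x,A)\leq s\}$, and $\cN(A,t)$ is the least number of closed balls of radius $t$ that cover $A$.

We shall use two topological facts about a compact set $F\subset\R^n$ and an open set $V\subset\R^n$. By Borsuk's homotopy extension theorem, a null-homotopic map $F\to V$ extends to a continuous map $\R^n\to V$. By Tietze's theorem, if $f$ is continuous near $F$ and $f_{|F}$ is null-homotopic in $V$, then so is the restriction of $f$ to some neighborhood of $F$.

A \underbar{grid} of mesh $\e$ is given by orthonormal affine coordinates. Its faces are the products of $n$ factors, each of which is a point $\e j$ or an interval $[\e j,\e(j+1)]$, $j\in\mathbb Z$. Its $k$-skeleton is the union of the $k$-dimensional faces. If $X$ is compact and $\H^{d+1}(X)=0$, successive radial projections in the faces of dimensions $n,\dots,d+1$ give a Lipschitz map from $X$ to the $d$-skeleton. It moves points by at most $\sqrt n\,\e$, and fixes those that already lie in the $d$-skeleton. We call it a Federer--Fleming projection.

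We also need a more explicit map. For $0<\delta\leq1/4$, choose a smooth nondecreasing function $\xi_\delta$ that vanishes on $[\delta-\frac12,\frac12-\delta]$ and satisfies $\xi_\delta(t+1)=\xi_\delta(t)+1$. Set
\[
R_\delta(x)=\big(\e\,\xi_\delta(x_i/\e)\big)_{1\leq i\leq n},\qquad \Delta=I+DR_\delta,\qquad w=\det\Delta.
\]
The matrix $\Delta$ is diagonal with entries at least $1$, so all its exterior powers have norm at most $w$.

The next lemma is a variant of the deformation theorem. The use of the Besicovitch--Federer theorem in this context goes back to Almgren (see \cite{FK}), and projections with almost no loss of measure were built in another way by Feuvrier \cite{Feu}.

\begin{lem}\label{t2.1}
Let $1\leq k<n$, and let $K\subset Y$ be compact sets with $\H^k(K)=0$ and $\H^k(Y)<+\infty$ ($K$ may be empty). Let $\nu$ be a finite Borel measure and $\eta>0$. For every small enough $\e$ we can find a grid of mesh $\e$, a map $R=R_\delta$, a $C$-Lipschitz map $\Pi:\R^n\to\R^n$, and open sets $V$ and $\Omega$, such that, with $P=\Pi\circ R$:
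\begin{itemize}
\item[\rm(a)] $|P-\id|\leq C\e$ and $\int w\,d\nu\leq C\nu(\R^n)$;
\item[\rm(b)] $N_{\e/5}(R(Y))\subset V$ and $\H^k(\Pi(V)\sm Y)\leq\eta$;
\item[\rm(c)] $Y\subset\Omega$, $\R^n\sm\Omega$ lies in a locally finite union of $(n-k)$-planes, and if a compact set $F\subset Y$ is contractible in $\Omega$, then $R_{|F}$ is null-homotopic in $V$;
\item[\rm(d)] $R$ and $P$ map a neighborhood of $K$ into the $(k-1)$-skeleton.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta'>0$ be small. Write $Y$ as a disjoint union of Borel sets $Y_1,\dots,Y_l$, $Y'$, $Y''$, where $Y_i$ is a compact subset of a $1$-Lipschitz graph $G_i$ over a $k$-plane, $\H^k(Y')\leq\eta'$, and $Y''\supset K$ is purely unrectifiable. By the Besicovitch--Federer theorem \cite[3.3.13]{Fe}, almost every projection of $Y''$ on a $k$-plane is null. We choose the axes so that this is the case for all the coordinate $k$-planes.

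Next take the origin at random in a cube of side $\e$ parallel to the axes. Call a coordinate \underbar{critical} when it lies in $\e(\mathbb Z+\frac12)$. The expected number of points of a Borel set $A$ with at least $j$ critical coordinates is at most $C\e^{-j}\H^j(A)$, by \cite[2.10.11]{Fe} applied to the coordinate projections. So, almost surely, no point of $Y$ has $k+1$ critical coordinates. By the choice of axes, almost surely no point of $Y''$ has $k$ of them. For each $x$ and $\delta$, the expectation of $w(x)$ is $2^n$. By Fatou's lemma and Chebyshev's inequality, we can fix the origin so that, in addition, at most $C\e^{-k}\eta'$ points of $Y'$ have $k$ critical coordinates, and $\int w\,d\nu\leq C\nu(\R^n)$ for arbitrarily small values of $\delta$.

Let $\sigma(y)$ be the convex hull of the vertices closest to $y$. It is a face, whose dimension is the number of critical coordinates of $y$. Let $Q$ be the union of the $(k-1)$-skeleton and the faces $\sigma(y)$, $y\in Y$, and set
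\[
\Omega=\{y\,;\,\sigma(y)\subset Q\},\qquad V=\{y\,;\,\dist(y,Q)<\e/4\}.
\]
Then $\Omega$ is open, because $\sigma(z)\subset\sigma(y)$ for $z$ near $y$. It contains $Y$, and the points outside $\Omega$ have at least $k$ critical coordinates.

Let $y^\delta$ be obtained from $y$ by rounding to a critical value each coordinate that lies within $\delta\e$ of one. Then
\begin{equation}\label{2.1}
R_\tau(y)\in\sigma(y^\delta)\quad\text{for }0<\tau\leq\delta.
\end{equation}
Choose $\delta$ as above, and so small that $y^\delta\in\Omega$ for $y\in Y$ and $\dim\sigma(y^\delta)<k$ for $y$ near $K$. Then $R(Y)\subset Q$, and $R$ satisfies (d). If $H$ contracts $F\subset Y$ in $\Omega$, then $R_\tau\circ H$ has values in $Q$ for $\tau$ small. By \eqref{2.1}, so does the linear homotopy from $R_{|F}$ to $(R_\tau)_{|F}$. This proves (c).

Finally let $p_i$ be the vertical projection on the graph $G_i$. Let $\zeta_i$ be an $\e^{-1}$-Lipschitz cutoff function, equal to $1$ on $N_{n\e}(Y_i)$ and to $0$ outside $N_{2n\e}(Y_i)$. Set
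\[
\Pi_0=\id+\sum_i\zeta_i\,(p_i-\id)\quad\text{and}\quad\Pi=\Pi_0\circ R_{1/4}.
\]
For $\e$ small the supports of the $\zeta_i$ are disjoint and miss $N_{2n\e}(K)$. On the support of $\zeta_i$ we have $|p_i-\id|\leq C\e$. So $\Pi$ is $C$-Lipschitz, and (a) and (d) hold. Since $R_{1/4}(V)\subset Q$, we get $\Pi(V)\subset\Pi_0(Q)$. For $y\in Y_i$, $\Pi_0(\sigma(y))\subset G_i\cap N_{C\e}(Y_i)$. Hence
\[
\H^k(\Pi(V)\sm Y)\leq\sum_i\H^k\big(G_i\cap N_{C\e}(Y_i)\sm Y_i\big)+C\eta',
\]
and this is at most $\eta$ if $\eta'$, and then $\e$, are small enough.
\end{proof}

We now estimate the cost of interpolating between $\id$ and $P$. Let $A$ be a compact $d$-rectifiable set, let $\chi:A\to[0,1]$ be Lipschitz, with tangential gradient $\nabla\chi$, and set $g=\id+\chi\,(P-\id)$. Then
\begin{equation}\label{2.2}
\H^d(g(A))\leq C\int_A w\,(1+\e|\nabla\chi|)\,d\H^d.
\end{equation}
Indeed, almost everywhere the tangential differential of $g$ is the sum of $S=(1-\chi)I+\chi\,dP$ and a rank one map of norm at most $C\e|\nabla\chi|$. Since $|Sv|\leq C|\Delta v|$, the exterior powers of $S$ of orders $d$ and $d-1$ have norm at most $Cw$. Now \eqref{2.2} follows from the area formula.

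\begin{lem}\label{t2.2}
Let $F\subset E$ be compact sets, and let $f:F\to V$ be Lipschitz and null-homotopic in $V$. Let $g:F\to\R^n$ be Lipschitz, with $g=\Pi\circ f$ near $F\cap\overline{E\sm F}$. Then $g$ has a Lipschitz extension to $E$ such that $g(E\sm F)\subset\Pi(V)$.
\end{lem}

\begin{proof}
Let $f_1:E\to V$ be a continuous extension of $f$, and $f_2:E\to\R^n$ a Lipschitz one. The map $f_1-f_2$ is a uniform limit of Lipschitz maps that vanish on $F$. So $f$ has a Lipschitz extension $f_3:E\to V$. Set $g=\Pi\circ f_3$ on $E\sm F$. Then $g$ is locally Lipschitz on the compact set $E$, hence Lipschitz.
\end{proof}

\section{The main competitor when $d\neq2$}\label{S3}

The next statement is the heart of the proof. It does not involve minimality.

\begin{pro}\label{t3.1}
Let $K\subset E$ be compact sets, with $\H^d(K)=0$, $E$ rectifiable, and $\H^d(E)<+\infty$. If $d=2$, assume that $\H^2(K^\sharp)<+\infty$ or that $K$ has upper Minkowski dimension less than $2$. If $Z$ fills $K$ and $\eta>0$, there is a Lipschitz map $g:E\to\R^n$, equal to the identity near $K$, such that
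\[
\H^d(g(E))\leq\H^d(Z)+C\eta.
\]
\end{pro}

We may assume that $K\neq\emptyset$ and $\H^d(Z)<+\infty$. Fix $s>0$ so small that
\begin{equation}\label{3.1}
\H^d(E_s)\leq\eta,\quad\text{where } E_s=E\cap N_s(K).
\end{equation}
In each case we shall apply Lemma \ref{t2.1}, with $k=d$, to $K$ and a set $Y\supset Z$ such that $\H^d(Y\sm Z)\leq\eta$. By (b), it will then be enough to find $F$, $f$, $g$ as in Lemma \ref{t2.2}, such that
\begin{equation}\label{3.2}
F\text{ is a neighborhood of $K$ in $E$},\quad g=\id\text{ near }K,\quad \H^d(g(F))\leq C\eta.
\end{equation}
There is a conflict here. The map $R$ is only known to be null-homotopic on a neighborhood of $K$ that may be much thinner than $\e$, and \eqref{2.2} is useless for a cutoff at such a small scale. When $d\geq3$, general position gives a much larger set $F$.

\begin{proof}[Proof when $d\geq3$]
Take $Y=Z\cup E_s$, $\nu=\H^d_{|E_s}$, and $\e\leq s$, and set $\Sigma=\R^n\sm\Omega$. Since $Z$ fills $K$, $K$ is contractible in $\Omega$. By extension and approximation we get a Lipschitz map $H:E_s\times[0,1]\to\R^n$ such that $H(x,0)=x$, $H(\cdot,1)$ is constant, and $H(K\times[0,1])\subset\Omega$. Choose $\tau_0>0$ such that $\Sigma$ is at distance more than $2\tau_0$ from $Y\cup H(K\times[0,1])$. For $v\in B_{\tau_0}$ and $x\in E_s$, set
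\[
u_v(x)=\min_{0\leq t\leq1}\dist(v+H(x,t),\Sigma).
\]
Then $u_v>\tau_0$ on $K$. Let $0<\tau<\tau_0/3$, and let $M$ denote constants independent of $\tau$ and $v$. The function $u_v$ is $M$-Lipschitz.

For each $x$, the path $H(x,\cdot)$ is covered by $M/\tau$ balls of radius $\tau$. Since $\Sigma$ lies in a locally finite union of planes of codimension $d$, the set of $v\in B_{\tau_0}$ such that $u_v(x)\leq3\tau$ has Lebesgue measure at most $M\tau^{d-1}$. By Fubini's theorem we can choose $v$ so that
\begin{equation}\label{3.3}
\H^d\big(\{x\in E_s\,;\,u_v(x)\leq3\tau\}\big)\leq M\tau^{d-1}.
\end{equation}

Set $F=\{x\in E_s\,;\,u_v(x)\geq\tau\}$. This set is contractible in $\Omega$: translate it by $v$, then follow $v+H$. By (c), $f=R_{|F}$ is null-homotopic in $V$.

Let $\chi_1$ grow linearly from $0$ to $1$ as $\dist(x,K)$ goes from $s/3$ to $2s/3$. Let $\chi_2$ grow linearly from $0$ to $1$ as $u_v$ decreases from $3\tau$ to $2\tau$. Set $\chi=\max(\chi_1,\chi_2)$ and $g=\id+\chi\,(P-\id)$. Then $\chi=0$ near $K$ and $\chi=1$ near $F\cap\overline{E\sm F}$. The weight $w$ is bounded and does not depend on $\tau$, so \eqref{2.2}, (a), \eqref{3.1} and \eqref{3.3} yield
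\[
\H^d(g(F))\leq C\eta+M\tau^{d-2}.
\]
Since $d\geq3$, we get \eqref{3.2} for $\tau$ small.
\end{proof}

\begin{proof}[Proof when $d=1$]
Take $Y=Z$ and $\nu=\H^1_{|E_s}$. By (d), $R(K)$ is a finite set of vertices, and by (c) they lie in a single component of $V$. Set $u(x)=\e^{-1}\dist(R(x),R(K))$ and $F=\{x\in E\,;\,u(x)\leq1/5\}$. For $\e$ small, $F\subset E_s$. By (b), $R(F)$ lies in disjoint closed balls, centered on $R(K)$ and contained in $V$. So $f=R_{|F}$ is null-homotopic in $V$.

Let $\chi$ grow linearly from $0$ to $1$ as $u$ goes from $1/20$ to $1/10$, and set $g=\id+\chi\,(P-\id)$. For tangent vectors $v$, $|dg(v)|\leq C|\Delta v|\leq Cw|v|$. Hence $\H^1(g(F))\leq C\int w\,d\nu\leq C\eta$.
\end{proof}

\section{The main competitor when $d=2$}\label{S4}

Here we must go from $\id$ to $P$ inside an arbitrarily thin neighborhood of $K$. We shall use the fact that the area of $g(F)$ is counted without multiplicity.

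\begin{proof}[Proof when $K$ has upper Minkowski dimension less than $2$]
Let $M$ and $\gamma<2$ be such that $\cN(K,t)\leq Mt^{-\gamma}$ for $t\leq1$. Take $Y=Z$ and $\nu=0$. Subdivide the grid dyadically, and let $\cS_j$ be the $2$-skeleton at mesh $\e_j=2^{-j}\e$. Thus $\cS_{j-1}\subset\cS_j$. By (c) and (d), we can choose $J\geq1$ so large that, with $t=\e_J\leq s$ and $F=E\cap N_t(K)$, the map $f=R_{|F}$ is null-homotopic in $V$ and $P(F)\subset\cS_0$.

We pick Lipschitz maps $f_j:F\to\cS_j$, $0\leq j\leq J$, with $|f_j-\id|\leq C\e_j$. Take $f_0=P$, and Federer--Fleming projections for $0<j<J$. Take $f_J(x)=R'_{\delta'}(x+v)$, where $R'_{\delta'}$ is the explicit map of Section \ref{S2} for the last grid. The averaging argument of Lemma \ref{t2.1} gives $v\in[0,\e_J)^n$ and $\delta'$ such that $f_J(F)\subset\cS_J$ and the corresponding weight has integral at most $C\eta$ on $F$.

Now we define $g$ according to the value of $u=\dist(x,K)$. All the cutoff functions are taken constant near the ends of their intervals, so that $g$ is Lipschitz. For $u\leq t/4$, set $g=\id$. For $t/4\leq u\leq t/2$, interpolate from $\id$ to $f_J$ with a $C/t$-Lipschitz cutoff. By \eqref{3.1} and the proof of \eqref{2.2}, these two pieces contribute an area at most $C\eta$.

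Cut $[t/2,3t/4]$ into $J$ consecutive intervals, labelled $j=J,\dots,1$. When $u$ lies in the interval $j$, interpolate from $f_j$ to $f_{j-1}$, and compose with a Federer--Fleming projection of the image on $\cS_j$. The projection does not change the values near the two ends. For $u\geq3t/4$, set $g=P$.

The piece labelled $j$ is mapped into $\cS_j\cap N_{C\e_j}(K)$, whose area is at most $CM\e_j^{2-\gamma}$. The sum over all $j\geq1$ is at most $\eta$ if $\e$ was chosen small enough. This gives \eqref{3.2}.
\end{proof}

\begin{proof}[Proof when $\H^2(K^\sharp)<+\infty$]
By the previous case we may assume that $K\neq\{0\}$. We may also assume that $0\in K$: otherwise add $0$ to $K$ and $E$, and add to $Z$ a segment from $0$ to $K$. Choose $s$ so that, in addition to \eqref{3.1},
\begin{equation}\label{4.1}
\H^2(K^\sharp\cap N_s(K))\leq\eta.
\end{equation}
Set $\hat x=x/|x|$ and $\hat A=\{\hat x\,;\,x\in A\sm\{0\}\}$. For $t>0$, let $D_t=\{\hat x\,;\,x\in K\sm B_t\}$. This set is compact and $K^\sharp\cap\d B_t=tD_t$. By Eilenberg's inequality \cite[2.10.25]{Fe}, $\H^1(D_t)<+\infty$ for almost every $t$, hence for every $t>0$.

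\ms\noindent{\bf Step 1. We move $K$ radially to a set of finite length.}
We construct a Lipschitz map $q$ on a compact neighborhood $W\subset N_s(K)$ of $K$, and finitely many Lipschitz maps $q_I:\d B_1\to\R^n$, such that $q=0$ on $W\cap B_{s/2}$ and, for $x\in W\sm\{0\}$,
\begin{equation}\label{4.2}
q(x)\in[0,x],\qquad[q(x),x]\subset N_s(K),\qquad q(x)=q_I(\hat x)\text{ for some }I.
\end{equation}

Set $K'=K\cup\overline B_{s/2}$. Let $\omega\in\d B_1$, and let $[a',b']$ be a component of $\{t\geq0\,;\,t\omega\in K'\}$. We can choose $a<a'$, $b>b'$ and an open neighborhood $O$ of $\omega$ in $\d B_1$ with the following properties. The box $\{tz\,;\,z\in\overline O,\ \max(a,0)\leq t\leq b\}$ lies in $N_s(K)$, and $b\,\overline O$ misses $K'$. If $a'>0$, then $a>s/2$ and $a\,\overline O$ misses $K'$ too.

By compactness we can select finitely many triples $(O_i,a_i,b_i)$, and Lipschitz functions $\psi_i\geq0$ supported in $O_i$, so that the sets $\{\psi_i>1\}\times(a_i,b_i)$ cover $\{(\omega,t)\,;\,t\geq0,\ t\omega\in K'\}$. For a set $I$ of indices, put
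\[
q_I(\omega)=\frac{\sum_{i\in I}\psi_i(\omega)\max(a_i,0)}{\max\big(1,\sum_{i\in I}\psi_i(\omega)\big)}\;\omega.
\]
Then set $q(0)=0$ and $q(x)=q_{I(x)}(\hat x)$, where $I(x)=\{i\,;\,a_i<|x|<b_i\}$.

On $B_{s/2}$ only negative $a_i$ occur, so $q=0$ there. Near each point of $K'\sm\{0\}$, the functions $\psi_i(\hat x)\mathbf 1_{(a_i,b_i)}(|x|)$ are Lipschitz, because their jumps occur away from $K'$, and their sum exceeds $1$. So $q$ is locally Lipschitz there, and $|q(x)|$ is an average of the inner radii of boxes that contain $x$. This gives \eqref{4.2}. In particular $q(K)\subset\{0\}\cup\bigcup_I q_I(D_{s/2})$ has finite length.

\ms\noindent{\bf Step 2. We choose $P$.}
Apply Lemma \ref{t2.1} with $Y=Z\cup(K^\sharp\cap N_s(K))$ and $\nu=\H^1_{|q(K)}$. By \eqref{4.2}, $q_{|K}$ is homotopic in $Y$ to the inclusion. So it is null-homotopic in $R^{-1}(V)$, which is an open neighborhood of $Y$. We shrink $W$ so that
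\begin{equation}\label{4.3}
R\circ q:W\to V\text{ is null-homotopic in }V.
\end{equation}

For $A\subset W$, let $T(A)$ be the union of the broken lines $[x,q(x)]\cup[q(x),P(q(x))]$, $x\in A$. We claim that if $\e$ was chosen small enough, then
\begin{equation}\label{4.4}
\H^2(T(K))\leq2\eta.
\end{equation}
The first segments lie in $K^\sharp\cap N_s(K)$, so \eqref{4.1} takes care of them. For the second ones, set $\Lambda(y)=y+R(y)$. Since $\|D\Lambda\|\leq w$, the length of $\Lambda(q(K))$ is at most $\int w\,d\nu$. Both $y$ and $P(y)$ are $C$-Lipschitz functions of $\Lambda(y)$, and $|P(y)-y|\leq C\e$. So the union of the second segments is a $C$-Lipschitz image of $\Lambda(q(K))\times[0,\e]$. Its area is at most $C\e\H^1(q(K))$, and \eqref{4.4} follows.

By \eqref{4.2}, $T(A\sm\{0\})$ is covered by the images of $\hat A\times[0,1]$ under finitely many fixed Lipschitz maps. So there is a constant $M\geq1$ such that
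\begin{equation}\label{4.5}
\H^2(T(A))\leq M\,\H^1(\hat A)\quad\text{for all }A\subset W.
\end{equation}

\ms\noindent{\bf Step 3. We correct the directions.}
Choose $t>0$ such that $\overline B_{6t}\subset W\cap B_{s/2}$ and $D_t\neq\emptyset$. Let $X=\{\lambda\omega\,;\,\lambda\geq0,\ \omega\in D_t\}$. As $s'$ tends to $0$, the compact sets $T(X\cap N_{2s'}(K))$ decrease to a subset of $T(K)$, and they have finite area by \eqref{4.5}. So we can fix $s'$ such that
\begin{equation}\label{4.6}
N_{2s'}(K)\subset W\quad\text{and}\quad\H^2\big(T(X\cap N_{2s'}(K))\big)\leq3\eta.
\end{equation}

Apply Lemma \ref{t2.1} again, now with $k=1$, the sets $\emptyset\subset D_t$, the number $\eta/M$, and the image of $\H^2_{|E_s}$ by $x\mapsto\hat x$. We give the index $1$ to the resulting objects, and take the mesh $\e_1$ very small. Set $p(0)=0$ and, for $x\neq0$,
\[
p(x)=|x|\,\frac{P_1(\hat x)}{|P_1(\hat x)|},\qquad
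u'(x)=\max\Big(\frac{30}{\e_1}\dist\big(R_1(\hat x),R_1(D_t)\big),\ \frac6{s'}\dist(x,K)\Big).
\]
The map $p$ is Lipschitz, and $|p(x)-x|\leq C\e_1|x|$. Set $u(x)=\min(|x|/t,u'(x))$ and $u(0)=0$. This function is continuous, locally Lipschitz away from $0$, and at most $1$ on $K$. Let
\[
F=\{x\in E\,;\,u(x)\leq6\},\qquad F'=\{x\in F\sm\{0\}\,;\,u'(x)\leq6\}.
\]
Then $F'\subset N_{s'}(K)$, $p(F')\subset N_{2s'}(K)$, and $F\sm F'\subset\overline B_{6t}$. So $F\subset E_s$ and $p(F)\subset W$. By \eqref{4.3}, $f=R\circ q\circ p$ is null-homotopic in $V$ on $F$.

For $x\in F'$, (b) gives $R_1(\hat x)\in V_1$. By (b) again, the directions of the points of $p(F')\sm X$ form a set of length at most $2\eta/M$. Then \eqref{4.5} and \eqref{4.6} yield
\begin{equation}\label{4.7}
\H^2(T(p(F')))\leq5\eta.
\end{equation}

Define $g(x)$ on $F$ to be $x$ when $u\leq2$, $p(x)$ when $u=3$, $q(p(x))$ when $u=4$, and $P(q(p(x)))=\Pi(f(x))$ when $u\geq5$, with linear interpolation in $u$ in between. This map is Lipschitz, and is the identity near $K$. It sends $F'\cap\{u\geq3\}$ into $T(p(F'))$, which is controlled by \eqref{4.7}. On $F\sm F'$ we have $u=|x|/t$ and $q\circ p=0$. There, $g(x)$ lies in the segment $[0,P(0)]$ if $u\geq4$, and $g(x)=(4-|x|/t)p(x)$ if $3\leq u\leq4$.

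We are left with this last piece and $F\cap\{u\leq3\}$. Let $v$ be tangent to $E$ at $x$, and let $v^\perp$ be its component orthogonal to $x$. Almost everywhere,
\[
|dp(v)|\leq|v|+C|\Delta_1(\hat x)v^\perp|,\qquad
|du(v)|\leq\frac{C|\Delta_1(\hat x)v^\perp|}{\e_1|x|}+\Big(\frac1t+\frac6{s'}\Big)|v|.
\]
Since $|p(x)-x|\leq C\e_1|x|$ and $\e_1$ is small, $|dg(v)|\leq C|v|+C|\Delta_1(\hat x)v^\perp|$ on both pieces. The exterior powers of $I\oplus\Delta_1$ have norm at most $w_1$, so the Jacobian of $g$ is at most $Cw_1(\hat x)$ there. By (a) and \eqref{3.1}, its integral is at most $C\eta$. This proves \eqref{3.2}, and completes the proof of Proposition \ref{t3.1}.
\end{proof}

\section{A differential inequality and the monotonicity formula}\label{S5}

We now prove Theorem \ref{t1.2}. Let $E^\ast$ be the support of $\H^d_{|E}$ in $U$. We need two known properties of almost minimal sets, and only away from the boundary. First, $E\sm L$ is rectifiable. Second,
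\begin{equation}\label{5.1}
\H^d(E\cap B(x,t))\geq C^{-1}t^d
\end{equation}
when $x\in E^\ast$, $B(x,2t)\subset U\sm L$, and $h(2t)$ is small enough. See Propositions 3.3 and 4.74 and Theorem 5.16 of \cite{Sliding}, as recalled in Section 2 of \cite{Mono}.

The set $E'=E^\ast\cup L$ is closed in $U$ and rectifiable, and it differs from $E$ by a null set. Set $\Gamma_r=E'\cap\d B_r$. By the coarea formula \cite[3.2.22]{Fe}, for almost every $r<b$ the set $\Gamma_r$ is $(d-1)$-rectifiable with finite measure. For such $r$, $\H^d(\Gamma_r^\sharp)=\frac rd\H^{d-1}(\Gamma_r)$.

Let us check that when $d=2$, the set $K=L_r\cup\Gamma_r$ satisfies the assumption of Proposition \ref{t3.1} for almost every $r<b$. This is clear if $m(b)<+\infty$. In the other case of \eqref{1.4}, fix $b'<b$. For $t$ small, $\cN(E'\cap\overline B_{b'},t)\leq Mt^{-2}$, with $M$ independent of $t$: use \eqref{1.4} for the points within $2t$ of $L$, and \eqref{5.1} for the other ones. Next, for any compact set $A$,
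\begin{equation}\label{5.2}
\int_0^{+\infty}\cN(A\cap\d B_r,t)\,dr\leq2t\,\cN(A,t),
\end{equation}
because a ball of radius $t$ only meets $\d B_r$ for $r$ in an interval of length $2t$. Hence $\sum_j2^{-3j/2}\cN(\Gamma_r,2^{-j})<+\infty$ for almost every $r<b'$. Then $\Gamma_r$ has upper Minkowski dimension at most $3/2$, as needed.

Fix such an $r$, and apply Proposition \ref{t3.1} to $K=L_r\cup\Gamma_r$, the set $E'\cap\overline B_r$, and any $Z$ that fills $K$. Since $g=\id$ near $\Gamma_r$, $g$ stays Lipschitz when we extend it by the identity outside $B_r$. Extend it further to a Lipschitz map on $\R^n$, and on $B_r$ compose it with the nearest point projection on $\overline B_r$. The resulting map $\varphi$ fixes $L$ and $\R^n\sm B_r$, so $(1-t)\,\id+t\varphi$ is an acceptable deformation of $E$ in $\overline B_r$. We apply \eqref{1.1}, let $\eta$ tend to $0$, and take the infimum over $Z$. This gives
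\begin{equation}\label{5.3}
\H^d(E\cap B_r)\leq\Fill(L_r\cup\Gamma_r)+h(r)r^d.
\end{equation}

Next we claim that if $Z$ fills $K(r)$, then $Z\cup\Gamma_r^\sharp$ fills $L_r\cup\Gamma_r$. Let $W$ be an open neighborhood of $Z\cup\Gamma_r^\sharp$. The inclusion $K(r)\to W$ extends to a continuous map $f:\R^n\to W$. For $0\leq t\leq1$, set $H(x,t)=tx$ when $x\in\Gamma_r$, and $H(x,t)=f(tx)$ when $x\in L_r$. The two formulas agree when $x\in L\cap\d B_r$, because then $tx\in K(r)$. Also $H(x,1)=x$ and $H(x,0)=0$. This proves the claim, and so, for almost every $r<b$,
\begin{equation}\label{5.4}
r^d\theta(r)\leq\frac rd\,\H^{d-1}(\Gamma_r)+\Phi(r)+h(r)r^d.
\end{equation}

It remains to integrate. Set $A=E\cap B_b\sm B_a$. Fubini's theorem and the coarea formula give
\[
\int_A\frac{d\H^d(x)}{|x|^d}=\theta(b)-\theta(a)+d\int_a^b\theta(r)\frac{dr}r
\]
and
\[
\int_A\frac{\cos\alpha(x)}{|x|^d}\,d\H^d(x)=\int_a^b\H^{d-1}(\Gamma_r)\frac{dr}{r^d}.
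\]
We subtract, use \eqref{5.4}, and get \eqref{1.5}. Theorem \ref{t1.2} follows. \qed

\section{The size of the correcting term}\label{S6}

We start with the proof of Theorem \ref{t1.4}. If $\Fill(K)=0$ we take $Z=K$, so assume that $\Fill(K)>0$.

We use the main theorem of Fang and Kolasi\'nski \cite{FK}, for the area integrand. Let $U_0\subset\R^n$ be open, and let $\mathcal C$ be a nonempty class of closed subsets of $\R^n$. Suppose that $\mathcal C$ is stable under the $C^1$ maps that send a bounded convex open subset of $U_0$ into itself and fix its complement. Suppose also that a closed set $S$ lies in $\mathcal C$ whenever $S\cap U_0$ is a local Hausdorff limit, in $U_0$, of sets $S_i\cap U_0$ with $S_i\in\mathcal C$. If $\mu=\inf_{S\in\mathcal C}\H^d(S\cap U_0)$ is positive and finite, then it is attained.

Take $U_0=\R^n\sm K$. For a closed set $S$, let $S^+=S\cup K\cup\{\infty\}$, a compact subset of the sphere $\R^n\cup\{\infty\}$. Let $\mathcal C$ be the class of closed sets $S$ such that $K$ is contractible in every neighborhood of $S^+$ in the sphere. It contains the sets that fill $K$.

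Observe that if $K$ is contractible in every neighborhood of a compact set $X\supset K$, and $G$ is a continuous self-map of the sphere that fixes $K$ pointwise, then $G(X)$ has the same property. Indeed, given a neighborhood $W$ of $G(X)$, we contract $K$ in $G^{-1}(W)$ and compose with $G$. This gives the first stability property. For the second one, the complement of an open neighborhood of $S^+$ is a compact subset of $U_0\sm S$, so it misses $S_i$ for $i$ large.

Let $\pi$ be the nearest point projection on the convex hull of $K$. For $r$ such that $K\subset B_r$, set $G_r(x)=\pi(\zeta(|x|/r)\,x)$, where $\zeta(t)=\min(1,\max(0,2-t))$. This map is $3$-Lipschitz, is $1$-Lipschitz on $B_r$, and is constant near $\infty$. For $S\in\mathcal C$, the observation shows that $G_r(S^+)$ fills $K$, and
\begin{equation}\label{6.1}
\H^d(G_r(S^+))\leq\H^d(S\cap B_r)+3^d\H^d(S\sm B_r).
\end{equation}
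Letting $r$ tend to $+\infty$, we get $\mu=\Fill(K)$. So there is a minimizer $S\in\mathcal C$.

Fix $r$ with $K\subset B_r$. The radial homeomorphism that fixes $\overline B_r$ and replaces $|x|$ by $(|x|+r)/2$ elsewhere preserves $\mathcal C$. It would decrease $\H^d(S)$ if $S\sm\overline B_r$ had positive measure. So this set is null, and by \eqref{6.1}, $Z=G_{2r}(S^+)$ fills $K$ and has measure $\Fill(K)$.

Finally let $\{\varphi_t\}$ be an acceptable deformation of $Z$, and extend $\varphi_1$ continuously to $\R^n$. If $W$ is a neighborhood of $\varphi_1(Z)\cup K$, then $K$ is contractible in $\varphi_1^{-1}(W)$, so the restriction of $\varphi_1$ to $K$ is null-homotopic in $W$. It is also homotopic to the inclusion inside $K$. Hence $\varphi_1(Z)\cup K$ fills $K$, and $\H^d(Z)\leq\H^d(\varphi_1(Z))$. This proves Theorem \ref{t1.4}. \qed

\begin{rem}\label{t6.1}
Suppose that $d\geq2$, $L$ misses $\overline B_b\sm B_a$, and $\Phi(a)<+\infty$. For $a\leq r\leq b$ we have $\Phi(r)=\Fill(L_a\cup\{0\})=\Fill(L_a)$, since a segment costs nothing. Let $Z$ be given by Theorem \ref{t1.4} for $K=L_a$ (and $Z=\emptyset$ if $L_a=\emptyset$). Points that slide along $L$ cannot leave $L_a$, so $Z\in SM(U,L)$, and \eqref{1.5} is an equality for $E=Z$.

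The bound in \eqref{5.3} is sharp for every radius and every trace. Let $\Gamma$ be a compact $\H^d$-null set with $L\cap\d B_r\subset\Gamma\subset\d B_r$ and $\Fill(L_r\cup\Gamma)<+\infty$. Then Theorem \ref{t1.4} gives a set of measure $\Fill(L_r\cup\Gamma)$ in $\overline B_r$, which is sliding minimal in $B_r$ and meets $\d B_r$ exactly along $\Gamma$.
\end{rem}

\begin{rem}\label{t6.2}
Let $d=2$, and let $L\subset\R^3$ consist of $N$ parallel lines that meet $B_r$, miss the origin, and span different planes with it. Then $K(r)$ is the union of the boundaries of $N$ triangles that only meet at $0$, and $m(r)$ is the sum of their areas. One triangle, together with ruled strips from its boundary to the other ones, fills $K(r)$. So $\limsup\Phi(r)/m(r)\leq1/N$ when the lines tend to a single line that meets $B_r$ and misses $0$.
\end{rem}

\begin{rem}\label{t6.3}
If $K\subset\overline B_b$ is compact and $t_j=2^{-j}b$, then
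\begin{equation}\label{6.2}
\Fill(K)\leq C\sum_{j\geq0}\cN(K,t_j)\,t_j^d.
\end{equation}
The finiteness of this sum is the summability condition of Harrison and Norton \cite{HN}, and it implies that $\H^d(K)=0$. To prove \eqref{6.2}, let $\cS_j$ be the $d$-skeleton of the standard grid of mesh $t_j$, and set $T_j=\cS_j\cap N_{Ct_j}(K)$. Let $f_0=0$, and for $j\geq1$ let $f_j:K\to\cS_j$ be a Federer--Fleming projection. The linear homotopy from $f_{j-1}$ to $f_j$ has an $\H^{d+1}$-null image, so it can be projected into $T_j$ without changing its ends. Since $f_j$ tends to $\id$ uniformly, the compact set $K\cup\bigcup_jT_j$ fills $K$, and \eqref{6.2} follows.

For $r,t\leq b$ we have $\cN(K(r),t)\leq1+\cN(L_b,t)+C\frac bt\,\cN(L\cap\d B_r,t)$. By \eqref{5.2} and \eqref{6.2}, $\int_0^b\Phi(r)dr<+\infty$ as soon as $L_b$ has upper Minkowski dimension less than $d$. This applies to a von Koch snowflake in a plane of $\R^3$ that misses $0$. In that case $m(r)=+\infty$ whenever $B_r$ meets $L$, because the radial projection of $L_r$ has infinite length.
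\end{rem}

\begin{rem}\label{t6.4}
Suppose that $d\geq2$, $\H^d(L)=0$, and $L$ is totally disconnected. Then $\Phi(r)=0$ whenever $\H^{d-1}(L\cap\d B_r)=0$, hence for almost every $r$.

Indeed, let $W\supset K(r)$ be open and connected, and set $X=(L\cap\d B_r)^\sharp$. Cut $L_r$ into finitely many disjoint compact pieces of diameter less than a small $t$. The pieces that meet $X$ lie, together with $X$, in the star-shaped set $N_t(X)\subset W$. Each other piece lies in a ball contained in $W$. So $K(r)$ is contractible in $W$, and therefore any connected compact set $Z\supset K(r)$ fills $K(r)$. We get such a set of measure zero by adding countably many segments to $K(r)$: start from $\{0\}$, and for each $j\geq1$ join each point of a finite $2^{-j}$-net of $K(r)$ to a closest point of the previous net.
\end{rem}

\section{A Cantor set that bounds a minimal set}\label{S7}

In this section $d=2$, $n=3$, and we prove Theorem \ref{t1.5}. The idea is to cut a wire into short pieces, and to attach a very fine lattice to the two sides of each cut. A film of bounded area cannot fill all the loops of the lattice, and the unfilled loops keep the two sides together. We then repeat this at smaller and smaller scales.

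A \underbar{frame} of side $\rho$ is the boundary $\gamma$ of a vertical square of side $\rho$, with sides parallel to the axes. Choose a vertical line in the plane of the square, at distance $\rho$ from it. Rotating the open square about this line gives a solid torus $T(\gamma)$. It is made of horizontal circles, each of which has linking number $\pm1$ with $\gamma$. The map $x\mapsto(\text{distance to the line},\text{height})$ is $1$-Lipschitz. So, if $A$ is compact and $\H^2(A\cap T(\gamma))<\rho^2$, there are circles of $T(\gamma)$, at infinitely many heights, that miss $A$.

\ms\noindent{\bf The construction.}
Let $K_0$ be a frame of side $1$, bounding the square $D$. Suppose that $K_j$, a finite union of segments, has been constructed. Choose $s_j\leq1/20$ very small, and write $K_j$ as a graph with $n_j$ straight edges of length at most $s_j$. We can arrange that
\begin{equation}\label{7.1}
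n_j\leq s_j^{-1-1/(j+1)}.
\end{equation}
If $j\geq1$, we also require that $s_j\leq s_{j-1}/2$ and that the components of $K_j$ be more than $8s_j$ apart.

For each vertex $p$ of this graph, let $G_p$ be the union of the edges of the lattice $p+\rho_j\mathbb Z^3$ that lie in the cube of center $p$ and side $\ell_j=C_0\rho_j^{1/3}$. If $C_0$ is a large absolute constant and $\rho_j$ is small, then
\begin{equation}\label{7.2}
\begin{gathered}
G_p\text{ contains at least $3\rho_j^{-2}+2$ frames of side $\rho_j$,}\\
\text{whose closed tori lie in disjoint balls.}
\end{gathered}
\end{equation}
We take $\rho_j$ so small that $\ell_j\leq s_j$ and $n_j\leq\log(1/\ell_j)$.

For an edge $e=[p,p']$ of $K_j$, set $C_e=e\cup G_p\cup G_{p'}$. This set is connected, with diameter at most $3s_j$. Choose vectors $v_e$ with $|v_e|\leq s_j$, and set
\[
K_{j+1}=\bigcup_e(C_e+v_e),\qquad X_j=\bigcup_e\ \bigcup_{0\leq t\leq1}(C_e+tv_e).
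\]
We take the $v_e$ so small that $\H^2(X_j)\leq2^{-j-1}$. We also take them generic, so that the sets $C_e+v_e$ are disjoint; this is possible because the difference sets $C_e-C_{e'}$ have zero volume.

The sets $W_j=N_{4s_j}(K_j)$ decrease, and $X_j\subset W_j$. The components of $W_{j+1}$ have diameter at most $7s_j$, and each component of $W_j$ contains at least two of them. So $K=\bigcap_jW_j$ is a Cantor set. By \eqref{7.1} its Hausdorff dimension is at most $1$. In particular $\H^2(K)=0$, and $\Fill(K\cup\{0\})=0$ by Remark \ref{t6.4}.

Let us estimate the Minkowski dimension. We have $\cN(G_p,t)=1$ for $t\geq\ell_j$. For $\rho_j\leq t\leq\ell_j$, $\cN(G_p,t)\leq C(\ell_j/t)^3\leq Ct^{-2}$. For $t\leq\rho_j$, $\cN(G_p,t)\leq C(\rho_jt)^{-1}\leq Ct^{-2}$. Hence, for $s_{j+1}\leq t\leq s_j$,
\[
\cN(K,5t)\leq\cN(K_{j+1},t)\leq Cn_j\frac{s_j}t+Cn_jt^{-2}\,\mathbf 1_{\{t\leq\ell_j\}}\leq Ct^{-2}\log(1/t).
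\]
So the upper Minkowski dimension of $K$ is at most $2$.

Set $X=K\cup\bigcup_jX_j$ and $E_0=D\cup X$. These sets are compact and rectifiable, with $\H^2(X)\leq1$ and $\H^2(E_0)\leq2$. Let $T_0\subset T(K_0)$ be the compact solid torus obtained by rotating the square of side $1/2$ concentric with $D$. It is at distance at least $1/4$ from $K_0$, so it misses $X$. Finally let $\mathcal D$ be the class of Lipschitz maps $\R^3\to\R^3$ that are equal to the identity near $K$. It is stable under composition.

\begin{lem}\label{t7.1}
If $\varphi\in\mathcal D$ and $\H^2(\varphi(E_0))\leq2$, then $\H^2(\varphi(E_0)\cap T_0)\geq1/4$.
\end{lem}

\begin{proof}
Suppose not, and set $A=\varphi(E_0)\cup X$. Then one of the horizontal circles $\lambda_0\subset T_0$ misses $A$. Choose $J$ such that $\varphi=\id$ on $K_J$.

Let $j<J$, and let $p$ be a vertex of $K_j$. Since $\H^2(A)\leq3$, two of the frames $\gamma$ of \eqref{7.2} satisfy $\H^2(A\cap T(\gamma))<\rho_j^2$. For each of the two, choose a circle of $T(\gamma)$ that misses $A$. We do this for all $j<J$ and all $p$, so that all the circles, including $\lambda_0$, have different heights. They bound disjoint flat disks, so they form a trivial link. Thus their complement $\mathcal O$ contains $A$, and $\pi_1(\mathcal O)$ is a free group.

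The linking numbers with the two circles chosen for $p$ send the image of $\pi_1(G_p,p)$ in $\pi_1(\mathcal O,p)$ onto $\mathbb Z^2$. So this image is not cyclic. In a free group the centralizer of a nontrivial element is cyclic, hence
\begin{equation}\label{7.3}
\text{only the unit of $\pi_1(\mathcal O,p)$ commutes with the image of $\pi_1(G_p,p)$.}
\end{equation}

We show by descending induction that $\varphi_{|K_j}$ is homotopic in $\mathcal O$ to the inclusion. This is clear for $j=J$. Assume it for $j+1$, and let $e$ be an edge of $K_j$. On $C_e$, the four maps
\[
x\mapsto x,\qquad x\mapsto x+v_e,\qquad x\mapsto\varphi(x+v_e),\qquad x\mapsto\varphi(x)
\]
are homotopic in $\mathcal O$, by the induction assumption and because $X_j\cup\varphi(X_j)\subset A$. Let $H_e$ be a homotopy in $\mathcal O$ from the first one to the last one.

Suppose that the edges $e$ and $e'$ share the vertex $p$. On $G_p$, $H_e$ followed by the reverse of $H_{e'}$ is a homotopy from the inclusion to itself. The loop described by $p$ in such a homotopy commutes with the image of $\pi_1(G_p,p)$, so it is trivial by \eqref{7.3}. Thus the paths $H_e(p,\cdot)$, for all the edges $e$ at $p$, are homotopic with fixed ends to a single path $\beta_p$. On each edge $e=[p,p']$ we can therefore change the homotopy so that $p$ follows $\beta_p$ and $p'$ follows $\beta_{p'}$. The new homotopies fit together on $K_j$, which completes the induction.

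Now take $j=0$. The map $\varphi_{|K_0}$ is null-homotopic in $\mathcal O$, because $\varphi(D)\subset A$. So $K_0$ is contractible in $\mathcal O$. This is impossible, because $K_0$ links $\lambda_0$.
\end{proof}

\noindent{\bf The minimal set.}
Let $m_0=\inf\{\H^2(\varphi(E_0))\,;\,\varphi\in\mathcal D\}$. Choose $\varphi_k\in\mathcal D$, $k\geq1$, such that the areas of the sets $E_k=\varphi_k(E_0)$ are at most $2$ and decrease to $m_0$. After projecting on a large ball, we may assume that the $E_k$ are uniformly bounded. After taking a subsequence, $\mu_k=\H^2_{|E_k}$ converges weakly to a measure $\mu$ of mass $m_0$. Set $E=K\cup\operatorname{spt}\mu$.

We use Theorem 1.3 of De Philippis, De Rosa and Ghiraldin \cite{DDG}. It applies in particular to any class of relatively closed rectifiable subsets of $\R^3\sm K$ that is stable under Lipschitz deformations in closed balls disjoint from $K$. It says that along a subsequence of any minimizing sequence of finite area, the area measures converge weakly in $\R^3\sm K$ to a measure which is the restriction of $\H^2$ to its own support. The sets $\varphi(E_0)\sm K$, $\varphi\in\mathcal D$, form such a class. So $\mu=\H^2_{|E}$ on $\R^3\sm K$. By Lemma \ref{t7.1} and because $T_0$ is compact,
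\begin{equation}\label{7.4}
m_0=\mu(K)+\H^2(E)\quad\text{and}\quad\H^2(E)\geq\mu(T_0)\geq1/4.
\end{equation}

We still have to show that $E$ is sliding minimal. In \cite{DGM} and \cite{DDG} this step uses a retraction on the boundary, which does not exist here. We use Lemma \ref{t2.1} instead, and allow $\mu(K)>0$. For $s>0$, let $\chi_s$ grow linearly from $0$ to $1$ as $\dist(x,K)$ goes from $s$ to $2s$, and set $A_s=\{x\,;\,s\leq\dist(x,K)\leq2s\}$.

Let $\psi\in\mathcal D$ and $\eta>0$, and take $s$ so small that $\psi=\id$ on $N_{2s}(K)$. Apply Lemma \ref{t2.1} in dimension $2$, with $Y=\psi(E)$, $\nu=\mu_{|A_s}$ and $\e\leq s$. Set $g=\psi+\chi_s\,(P\circ\psi-\psi)$; then $g\in\mathcal D$. By (b), the closed set $A'=\{x\,;\,R(\psi(x))\notin V\}$ misses $E$, so $\mu_k(A')$ tends to $0$. By \eqref{2.2},
\[
m_0\leq\H^2(g(E_k))\leq\mu_k(N_s(K))+C\int_{A_s}w\,d\mu_k+\H^2(\Pi(V))+\operatorname{Lip}(g)^2\mu_k(A').
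\]
The sets $N_s(K)$ and $A_s$ are compact and $w$ is continuous. So we can let $k$ tend to $+\infty$ and use (a) and (b), to get
\[
m_0\leq\mu(N_s(K))+C\mu(A_s)+\H^2(\psi(E))+\eta.
\]
Now let $s$ and $\eta$ tend to $0$. Then $\mu(N_s(K))$ tends to $\mu(K)$ and $\mu(A_s)$ tends to $0$. By \eqref{7.4},
\begin{equation}\label{7.5}
\H^2(E)\leq\H^2(\psi(E))\quad\text{for all }\psi\in\mathcal D.
\end{equation}

Finally consider an acceptable deformation of $E$, and extend its final map to a Lipschitz map $\varphi$ on $\R^3$. Since $K$ is totally disconnected, its points cannot move, so $\varphi=\id$ on $K$. The maps $\psi_s=\id+\chi_s\,(\varphi-\id)$ lie in $\mathcal D$. They are $M$-Lipschitz with $M$ independent of $s$, because $|\varphi-\id|\leq2s(1+\operatorname{Lip}\varphi)$ on $N_{2s}(K)$. By \eqref{7.5},
\[
\H^2(E)\leq\H^2(\psi_s(E))\leq\H^2(\varphi(E))+M^2\H^2(E\cap N_{2s}(K)),
\]
and the last term tends to $0$ with $s$. So $E\in SM(\R^3,K)$.

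For $r$ large, $\Phi(r)=0$ and $\theta(r)=r^{-2}\H^2(E)$ is strictly decreasing, so \eqref{1.5} fails. By Theorem \ref{t1.2}, $K$ cannot satisfy \eqref{1.4}. Hence its Hausdorff dimension is exactly $1$ and its upper Minkowski dimension is exactly $2$. This proves Theorem \ref{t1.5}. \qed

\end{document}
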